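\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{Rem}[Def]{Remark}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Theo}[Def]{Theorem}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem*{Theo*}{Theorem}
\newtheorem*{Pro*}{Proposition}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\wt}{wt}

\title[Classifying cuts of type $\tilde{A}$ by double counting]{Classifying
$n$-representation infinite algebras of type $\tilde{A}$ by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{16G20, 16S35, 16E65}

\begin{document}

\begin{abstract}
Dramburg and Gasanova classified the $n$-representation infinite algebras of
type $\tilde{A}$ by determining the possible types of cuts on the McKay quiver
of a finite abelian subgroup of $\SL_{n+1}(k)$. We give a short proof of their
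theorem that stays on the finite quiver and uses no height functions. Counting
the cut arrows on all translates of a cycle gives one identity, which yields
both conditions on a type as well as acyclicity for positive types. The
converse is a telescoping sum. The same identity recovers the distributive
lattice of cuts of a fixed type. Its maximal element is given by shortest
paths, which answers a question of Dramburg and Gasanova on nonpositive types.
\end{abstract}

\maketitle

\section*{Introduction}
In the McKay correspondence, cyclic subgroups $G \leq \SL_2(k)$ are matched
with extended Dynkin diagrams of type $\tilde{A}$. An orientation of the diagram
is a grading of $k[X_1,X_2] \ast G$, and this grading is the one of a
preprojective algebra when the orientation is acyclic. Herschend, Iyama and
Oppermann \cite{HIO} extended this picture to finite abelian groups
$G \leq \SL_{n+1}(k)$ acting on $R = k[X_1, \ldots, X_{n+1}]$. Orientations are
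replaced by \emph{cuts}, which are certain sets of arrows in the McKay quiver
$Q$. If removing a cut leaves an acyclic quiver, then $R \ast G$ becomes the
higher preprojective algebra of an $n$-representation infinite algebra, said to
be of type $\tilde{A}$.

It remains to find out which cuts exist, and which of them leave an acyclic
quiver. The vertices of $Q$ form a group $L_0/L_1$ with $L_0 = \mathbb{Z}^n$,
and the arrows come in $n+1$ types. The \emph{type} of a cut records how many
arrows of each type it contains. Dramburg and Gasanova answered both questions
in these terms \cite[Theorems 3.5 and 3.7]{DG}. The case $n=2$ had been treated
in \cite{DG3}, and by Nakajima \cite{Nakajima} in the setting of dimer models.

\begin{Theo*}[= Theorem \ref{Theo: Main}]
Let $L_1 \leq L_0$ have finite index $m$. The types of cuts on $Q$ are exactly
the vectors $\gamma \in \mathbb{N}^{n+1}$ with
\[ \gamma_1 + \cdots + \gamma_{n+1} = m \quad \text{and} \quad
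   (\gamma_1, \ldots, \gamma_n) \in m L_1^\vee. \]
A cut is higher preprojective precisely when all entries of its type are
positive.
\end{Theo*}

The proof in \cite{DG} has several stages. The first condition comes from
enumerating elementary cycles. Cuts are then put in bijection with equivariant
height functions on the universal cover of $Q$, and these are evaluated on
$L_1$, first along the coordinate axes and then by linearity. The second
condition is read off from a non-negative basis of $L_1$, and acyclicity is
obtained by solving a linear system for the numbers of arrows in a path.
Existence is proven by reduction to a cyclic quotient. More recently, Tomonaga
described cuts by upper sets in an ordered abelian group of rank one. In
\cite[Section 6]{TomNCCR} this is done for a variant of $Q$ by adapting the
height functions of \cite{DG}, and in \cite{TomStacks} upper sets connect type
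$\tilde{A}$ with tilting bundles on toric stacks.

The proof given here needs no cover, height function or upper set. Everything
except existence is reduced to the following count.

\begin{Pro*}[= Proposition \ref{Pro: Cycle formula}]
A cycle in $Q$ whose arrows have types $i_1, \ldots, i_l$ passes through a cut
of type $\gamma$ exactly $(\gamma_{i_1} + \cdots + \gamma_{i_l})/m$ times.
\end{Pro*}

This number is $1$ for an elementary cycle, which is the first condition. It is
an integer for every cycle, which is the second condition. It is positive if
$\gamma$ is positive, which is acyclicity.

The formula itself is known: it is equivalent to \cite[Proposition 4.3]{DG} on
degrees of invariant monomials, which is derived there from height functions,
after the classification. Our contribution is to prove it directly, by summing
over the $m$ translates of the cycle, and to deduce the classification from it.
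The closest earlier argument we know is the count of straight cycles along
cosets in \cite[Proposition 2.11]{DG}. For existence we use the same cut as
\cite{DG}, which goes back to Amiot, Iyama and Reiten \cite[Section 5]{AIR},
but we verify it without passing to a cyclic group. The homological input is
the same as in \cite{DG}. We quote it as the theorem from \cite{HIO} mentioned
in the first paragraph, which says nothing about types.

The count also gives quick access to the mutation theorems of
\cite[Section 5]{DG}.

\begin{Theo*}[= Theorems \ref{Theo: Lattice} \& \ref{Theo: Covers}]
The cuts of any fixed type form a finite distributive lattice, whose maximal
element is given by a weighted distance from the vertex $0$. For a positive
type, the cover relations are the mutations at nonzero sinks, so all cuts of
this type are mutation equivalent.
\end{Theo*}

For nonpositive types, this description of the maximal element gives a positive
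answer to \cite[Question 5.23]{DG}, see Corollary \ref{Cor: Question}.

\subsection*{Outline}
Section \ref{Sec: Setup} contains the definitions and the result quoted from
\cite{HIO}. Necessity and acyclicity are proven in Section \ref{Sec: Cycles},
and Section \ref{Sec: Construction} completes the proof of the main theorem.
Section \ref{Sec: Mutation} treats mutation and is not needed for that proof.

\subsection*{Notation}
\begin{enumerate}
\item The field $k$ is algebraically closed of characteristic $0$, and
$n \geq 1$.
\item We have $0 \in \mathbb{N}$. A vector is \emph{positive} if all its
entries are positive.
\item The remainder of $a \in \mathbb{Z}$ on division by $m$ is
$a \bmod m \in \{0, \ldots, m-1\}$.
\item Paths are directed and read from left to right. A \emph{cycle} is any
closed path, possibly with repeated vertices and arrows.
\end{enumerate}

\section{Setup}\label{Sec: Setup}
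We fix the quiver and explain how a cut grades its algebra. The terminology
follows \cite{HIO, DG}.

\subsection{The quiver}
Let $L_0 = \mathbb{Z}^n$ with standard basis $\alpha_1, \ldots, \alpha_n$, and
put $\alpha_{n+1} = -(\alpha_1 + \cdots + \alpha_n)$. Fix a sublattice
$L_1 \leq L_0$ of finite index $m$. For $\gamma \in \mathbb{Z}^{n+1}$ and
$x \in L_0$ we write
$\langle \gamma, x \rangle = \gamma_1 x_1 + \cdots + \gamma_n x_n$. Thus
$(\gamma_1, \ldots, \gamma_n) \in mL_1^\vee$ means that $m$ divides
$\langle \gamma, y \rangle$ for all $y \in L_1$.

The quiver $Q$ has vertex set $Q_0 = L_0/L_1$. For each vertex $x$ and each
$1 \leq i \leq n+1$, it has an arrow $(x;i) \colon x \to x + \alpha_i$ of
\emph{type} $i$. A path is determined by its starting point $x$ and the word
$w = i_1 \cdots i_l$ of the types of its arrows, and we denote it by $(x;w)$.
It is a cycle if and only if $\alpha_{i_1} + \cdots + \alpha_{i_l} \in L_1$, a
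condition that does not involve $x$. It is an \emph{elementary cycle} if each
of $1, \ldots, n+1$ occurs exactly once in $w$.

Let $\Gamma = kQ/I$, where $I$ is generated by all differences
$(x;ij) - (x;ji)$. If $G \leq \SL_{n+1}(k)$ is a finite diagonal group and
$L_1$ is the kernel of the map $L_0 \to \hat{G}$ sending $\alpha_i$ to the
$i$-th diagonal character, then $\Gamma \simeq R \ast G$, and $X_i$ corresponds
to the sum of the arrows of type $i$. Every $L_1$ arises from such a group. See
\cite{BSW} and \cite[Section 5]{HIO}.

\subsection{Cuts and gradings}
For a set of arrows $C$ and a path $p$, let $\deg_C(p)$ be the number of arrows
of $p$ that lie in $C$, counted with multiplicity.

\begin{Def}
A set of arrows $C$ is a \emph{cut} if $\deg_C(c) = 1$ for every elementary
cycle $c$. Its \emph{type} is the vector $\gamma \in \mathbb{N}^{n+1}$, where
$\gamma_i$ is the number of arrows of type $i$ in $C$. We write $Q_C$ for the
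quiver obtained from $Q$ by deleting the arrows in $C$.
\end{Def}

\begin{Lem}\label{Lem: Swap}
If $C$ is a cut, then $\deg_C(x;ij) = \deg_C(x;ji)$ for all $x$, $i$ and $j$.
\end{Lem}

\begin{proof}
For $i \neq j$, let the word $u$ list the remaining $n-1$ types. The elementary
cycles $(x;iju)$ and $(x;jiu)$ both have degree $1$, and they coincide after
their first two arrows.
\end{proof}

Hence $\deg_C$ defines a grading on $\Gamma$. The cut is called \emph{higher
preprojective} if $\Lambda = \Gamma_0$ is $n$-representation infinite, so in
particular finite dimensional, and $\Gamma$ is isomorphic as a graded algebra
to $\Pi_{n+1}(\Lambda) = T_\Lambda \Ext^n_\Lambda(D\Lambda, \Lambda)$.

\begin{Theo}[{\cite[Theorems 5.6 and 4.35]{HIO}}]\label{Theo: HIO}
If $C$ is a cut such that $Q_C$ is acyclic, then $C$ is higher preprojective.
\end{Theo}

\begin{Rem}
In \cite{HIO} the cut is assumed to be \emph{bounding}, that is, the paths
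avoiding it have bounded length. Since $Q$ is finite, this is the same as
acyclicity. The theorem rests on the self-dual Koszul bimodule resolution of
$\Gamma$ from \cite{BSW}. Its last term is generated by signed sums of
elementary cycles, so any cut makes $\Gamma$ bimodule $(n+1)$-Calabi-Yau of
Gorenstein parameter $1$. Acyclicity makes the graded pieces finite
dimensional, and then \cite[Theorem 4.35]{HIO} applies. The same argument is
used in \cite[Proposition 1.16]{DG}.
\end{Rem}

\section{Degrees of cycles}\label{Sec: Cycles}
In this section we show that the type of a cut determines the degree of every
cycle. For $\gamma \in \mathbb{N}^{n+1}$, define the \emph{weight} of a path by
\[ \wt_\gamma(x; i_1 \cdots i_l) = \gamma_{i_1} + \cdots + \gamma_{i_l}. \]

\begin{Pro}\label{Pro: Cycle formula}
If $C$ is a cut of type $\gamma$, then every cycle $c$ in $Q$ satisfies
\[ m \deg_C(c) = \wt_\gamma(c). \]
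\end{Pro}

\begin{proof}
Let $w = i_1 \cdots i_l$ be the word of $c$, and consider the $m$ cycles $(x;w)$
for $x \in Q_0$. Moving a letter $i$ through $w$ one step at a time, we get
$\deg_C(x;wi) = \deg_C(x;iw)$ from Lemma \ref{Lem: Swap}. Since $(x;w)$ ends at
$x$, this reads
\[ \deg_C(x;w) + \deg_C(x;i) = \deg_C(x;i) + \deg_C(x + \alpha_i;w). \]
The $\alpha_i$ generate $L_0/L_1$, so all $m$ cycles have the same degree. As
$x$ runs through $Q_0$, the $j$-th arrow of $(x;w)$ runs once through the
arrows of type $i_j$, and $\gamma_{i_j}$ of these lie in $C$. Therefore
\[ m \deg_C(c) = \sum_{x \in Q_0} \deg_C(x;w)
   = \gamma_{i_1} + \cdots + \gamma_{i_l}. \qedhere \]
\end{proof}

\begin{Cor}\label{Cor: Necessary}
Let $C$ be a cut of type $\gamma$.
\begin{enumerate}
\item We have $\gamma_1 + \cdots + \gamma_{n+1} = m$.
\item We have $(\gamma_1, \ldots, \gamma_n) \in mL_1^\vee$.
\item If $\gamma$ is positive, then $Q_C$ is acyclic.
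\end{enumerate}
\end{Cor}

\begin{proof}
We apply Proposition \ref{Pro: Cycle formula} three times.

(1) An elementary cycle has degree $1$ and weight
$\gamma_1 + \cdots + \gamma_{n+1}$.

(2) Let $y \in L_1$ and choose an integer $N \geq \max_i |y_i|$. A path with
$y_i + N$ arrows of type $i$ for each $i \leq n$ and $N$ arrows of type $n+1$
is a cycle. Its weight $\langle \gamma, y \rangle + Nm$ is therefore divisible
by $m$.

(3) A cycle of positive length has positive weight, hence positive degree, so
it contains an arrow of $C$.
\end{proof}

\section{Construction of cuts}\label{Sec: Construction}
For the converse, we label the vertices by residues so that an arrow of type
$i$ adds $\gamma_i$ modulo $m$, and we cut the arrows along which this addition
carries.

\begin{Pro}\label{Pro: Existence}
Let $\gamma \in \mathbb{N}^{n+1}$ satisfy $\gamma_1 + \cdots + \gamma_{n+1} = m$
and $(\gamma_1, \ldots, \gamma_n) \in mL_1^\vee$. Then
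$r(x) = \langle \gamma, x \rangle \bmod m$ is a function on $Q_0$, and
\[ C = \{ (x;i) \mid r(x) + \gamma_i \geq m \} \]
is a cut of type $\gamma$.
\end{Pro}

\begin{proof}
The second hypothesis says that $r$ is well defined on $L_0/L_1$. We have
$r(x + \alpha_i) = (r(x) + \gamma_i) \bmod m$ for all $i$, where for $i = n+1$
we use $\langle \gamma, \alpha_{n+1} \rangle = \gamma_{n+1} - m$. Since
$0 \leq r(x) + \gamma_i < 2m$, this means
\begin{equation}\label{Eq: Carry}
m \deg_C(x;i) = \gamma_i + r(x) - r(x + \alpha_i).
\end{equation}
Sum \eqref{Eq: Carry} along an elementary cycle $c$. The values of $r$ cancel,
leaving $m \deg_C(c) = m$, so $C$ is a cut. Now fix $i$ and sum
\eqref{Eq: Carry} over all $m$ vertices. The values of $r$ cancel again,
leaving $m \sum_x \deg_C(x;i) = m \gamma_i$, so $C$ has type $\gamma$.
\end{proof}

The classification of types follows.

\begin{Theo}\label{Theo: Main}
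Let $L_1 \leq L_0$ have finite index $m$. The types of cuts on $Q$ are exactly
the vectors $\gamma \in \mathbb{N}^{n+1}$ with
\[ \gamma_1 + \cdots + \gamma_{n+1} = m \quad \text{and} \quad
   (\gamma_1, \ldots, \gamma_n) \in m L_1^\vee. \]
A cut is higher preprojective precisely when all entries of its type are
positive.
\end{Theo}

\begin{proof}
The conditions are necessary by Corollary \ref{Cor: Necessary} and sufficient
by Proposition \ref{Pro: Existence}. Let $C$ be a cut of type $\gamma$. If
$\gamma$ is positive, then $Q_C$ is acyclic by Corollary \ref{Cor: Necessary},
and Theorem \ref{Theo: HIO} applies. If $\gamma_i = 0$, then all arrows of type
$i$ have degree $0$, so $\Gamma_0$ contains $k[X_i]$ and is infinite
dimensional.
\end{proof}

\begin{Rem}
When $r$ is injective, the cut in Proposition \ref{Pro: Existence} is that of
\cite[Section 5]{AIR}. In general it is the cut that
\cite[Proposition 3.4]{DG} lifts from a cyclic quotient of order
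$m/\gcd(\gamma_1, \ldots, \gamma_{n+1})$. Summing \eqref{Eq: Carry} over the
vertices is what makes injectivity, and hence this reduction, unnecessary.
Representatives with values in $[0,m)$ also appear in the proof of
\cite[Theorem 6.9]{TomNCCR}. Geometrically, one is rounding a linear function
to a stepped surface, compare \cite[Section 2]{Lammers}.
\end{Rem}

\section{Mutation lattices}\label{Sec: Mutation}
We now fix a type $\gamma$ and show that \eqref{Eq: Carry} describes all cuts
of this type, once $r$ is allowed to take other representatives of the same
residues. From there on, we follow the standard method of vertex potentials for
lattices on graphs, see Propp \cite{Propp} and Felsner and Knauer \cite{FK},
which is also the pattern of \cite[Section 5.2]{DG}. The potentials below are a
numerical form of Tomonaga's windows of upper sets \cite{TomNCCR, TomStacks}.
As far as we recall, equivalent functions are called cut detectors in earlier
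versions of those preprints, and we claim no novelty for the notion.

\subsection{Potentials}

\begin{Def}
A \emph{potential} is a function $r \colon Q_0 \to \mathbb{Z}$ such that, for
all $x$ and $i$,
\[ r(0) = 0, \qquad r(x) \equiv \langle \gamma, x \rangle \pmod m, \qquad
   r(x + \alpha_i) \leq r(x) + \gamma_i. \]
\end{Def}

The quiver $Q$ is strongly connected, since the $\alpha_i$ generate the finite
group $L_0/L_1$ as a monoid. Moreover, every path from $0$ to $x$ has weight
congruent to $\langle \gamma, x \rangle$ modulo $m$, since
$\gamma_i \equiv \langle \gamma, \alpha_i \rangle$ for all $i$.

\begin{Pro}\label{Pro: Bijection}
Equation \eqref{Eq: Carry} defines a bijection $C \mapsto r_C$ from the cuts of
type $\gamma$ to the potentials.
\end{Pro}

\begin{proof}
Let $C$ be a cut of type $\gamma$. The function $\wt_\gamma - m \deg_C$ is
additive on paths, and it vanishes on cycles by Proposition
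\ref{Pro: Cycle formula}. Two paths from $0$ to $x$ can be closed up by a common
path, so it takes the same value $r_C(x)$ on both. Then $r_C$ is the unique
solution of \eqref{Eq: Carry} with $r_C(0) = 0$. It satisfies the congruence by
the preceding observation and the inequality by \eqref{Eq: Carry}.

Conversely, let $r$ be a potential. The right hand sides of \eqref{Eq: Carry}
are non-negative multiples of $m$, and they add up to $m$ along each elementary
cycle. So on each elementary cycle one of them is $m$ and the others are $0$.
Every arrow lies on such a cycle, hence \eqref{Eq: Carry} defines a unique cut.
Summing over $x$ shows that its type is $\gamma$.
\end{proof}

We order the cuts of type $\gamma$ by setting $C \preceq D$ if $r_C \leq r_D$
pointwise.

\begin{Theo}\label{Theo: Lattice}
The cuts of type $\gamma$ form a finite distributive lattice. Its maximal
element has the potential
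\[ r_{\max}(x) = \min \{ \wt_\gamma(p) \mid p \text{ is a path from } 0
   \text{ to } x \}. \]
\end{Theo}

\begin{proof}
There are finitely many cuts, and the three conditions on a potential are
preserved by pointwise minima and maxima. So the potentials form a finite
sublattice of the distributive lattice $\mathbb{Z}^{Q_0}$. The function
$r_{\max}$ vanishes at $0$ and satisfies the congruence, and appending an arrow
to a minimal path gives the inequality. For any potential $r$, adding the
inequalities along a minimal path from $0$ to $x$ gives
$r(x) \leq r_{\max}(x)$.
\end{proof}

\subsection{Mutation}
Let $\gamma$ be positive. Then $0 < \gamma_i < m$ for all $i$, so $Q$ has no
loops by Proposition \ref{Pro: Cycle formula}. If $D$ is a cut of type $\gamma$
and $s$ is a sink of $Q_D$, the \emph{mutation} $\mu_s(D)$ is obtained from $D$
by removing the arrows starting at $s$ and adding the arrows ending at $s$. The
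inverse operation is mutation at a source.

\begin{Theo}\label{Theo: Covers}
Let $C$ and $D$ be cuts of the positive type $\gamma$. Then $D$ covers $C$ if
and only if $C = \mu_s(D)$ for a sink $s \neq 0$ of $Q_D$. In particular, any
two cuts of type $\gamma$ are connected by mutations at nonzero sinks and
sources.
\end{Theo}

\begin{proof}
Let $s \neq 0$ be a sink of $Q_D$, and lower $r_D(s)$ by $m$. The right hand
side of \eqref{Eq: Carry} drops from $m$ to $0$ on the arrows starting at $s$,
rises by $m$ on those ending at $s$, and is otherwise unchanged. So we obtain a
potential, and its cut is $\mu_s(D)$. By the congruence condition no potential
lies strictly in between, so $D$ covers $\mu_s(D)$.

Conversely, let $D$ cover $C$. Among the vertices where $r_C < r_D$, choose $s$
with $r_D(s)$ maximal. Then $s \neq 0$. If some arrow $(s;i)$ were not in $D$,
we would have
\[ r_D(s + \alpha_i) = r_D(s) + \gamma_i > r_C(s) + \gamma_i
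   \geq r_C(s + \alpha_i), \]
which contradicts the choice of $s$ because $\gamma_i > 0$. Thus $s$ is a sink
of $Q_D$. Since $r_C(s) \leq r_D(s) - m$, we have
$C \preceq \mu_s(D) \prec D$, and so $C = \mu_s(D)$. The last claim holds
because the Hasse diagram of a finite lattice is connected.
\end{proof}

\subsection{The maximal element for an arbitrary type}
We again allow $\gamma$ to have zero entries, and compare with the conventions
of \cite{DG}. The \emph{height function} $h_C \colon L_0 \to \mathbb{Z}$ of a
cut is determined by $h_C(0) = 0$ and
$h_C(x + \alpha_i) - h_C(x) = 1 - (n+1) \deg_C(x;i)$. Comparing increments with
the help of \eqref{Eq: Carry}, we find
\begin{equation}\label{Eq: Height}
h_C(x) = x_1 + \cdots + x_n
  + \frac{n+1}{m} \bigl( r_C(x) - \langle \gamma, x \rangle \bigr).
\end{equation}
So $\preceq$ is the pointwise order of height functions used in \cite{DG}.

Write $\mathbf{1} = (1, \ldots, 1) \in \mathbb{Z}^{n+1}$. For $x \in L_0$, let
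$q(x)$ be the largest integer $z$ such that, for some $y \in L_1$, the vector
\begin{equation}\label{Eq: v}
v = (x - y, 0) + \Bigl( \frac{\langle \gamma, y \rangle}{m} - z \Bigr)
    \mathbf{1}
\end{equation}
has no negative entry. This is the function called $p$ in
\cite[Section 5.3]{DG}. It is shown there that
$h(x) = x_1 + \cdots + x_n - (n+1) q(x)$ is the height function of the maximal
cut if $\gamma$ is positive, and \cite[Question 5.23]{DG} asks about the
remaining types.

\begin{Cor}\label{Cor: Question}
For every type $\gamma$, the function $h$ is the height function of the maximal
cut of type $\gamma$.
\end{Cor}

\begin{proof}
As $(y,z)$ runs through $L_1 \times \mathbb{Z}$, the vector \eqref{Eq: v} runs
through all $v \in \mathbb{Z}^{n+1}$ with $\sum_i v_i \alpha_i \in x + L_1$.
Those without negative entries are precisely the vectors counting the arrows of
each type in a path from $0$ to $x + L_1$. The weight of such a path is
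$\sum_i \gamma_i v_i = \langle \gamma, x \rangle - mz$. Maximising $z$ is
therefore the same as minimising the weight, so
$r_{\max}(x) = \langle \gamma, x \rangle - m q(x)$. Substituting this in
\eqref{Eq: Height} gives $h$.
\end{proof}

\subsection{An example}
We revisit the group $C_2 \times C_6 \leq \SL_3(k)$ from
\cite[Section 5.4]{DG}. Here $m = 12$, and $L_1$ is spanned by $6\alpha_1$ and
$4\alpha_1 + 2\alpha_2$. The vector $\gamma = (2,2,8)$ has sum $12$ and pairs
to $12$ with both generators, so it is a type. Placing the value at
$a\alpha_1 + b\alpha_2$ in column $a \in \{0, \ldots, 5\}$ and row
$b \in \{0,1\}$, the potentials from Proposition \ref{Pro: Existence} and
Theorem \ref{Theo: Lattice} are
\[ r = \begin{pmatrix} 0&2&4&6&8&10 \\ 2&4&6&8&10&0 \end{pmatrix}, \qquad
   r_{\max} = \begin{pmatrix} 0&2&4&6&8&10 \\ 2&4&6&8&10&12 \end{pmatrix}. \]
The cut of $r$ consists of the arrows of types $1$ and $2$ starting at the two
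vertices labelled $10$, and the arrows of type $3$ starting at the eight
vertices with label at least $4$. It is obtained from the maximal cut by one
mutation, at the sink $5\alpha_1 + \alpha_2$.

\end{document}
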